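\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Poncelet's Theorem for Arbitrary Matrices]{Poncelet's Theorem, Bordered Riemann Surfaces and the Numerical Range of Arbitrary Matrices}
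\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical range of a matrix in the class $S_n$ is inscribed in a Poncelet family of $(n+1)$--gons. We describe all numerical ranges of matrices with this property, as those of compressed multiplication operators on bordered Riemann surfaces. We then find exactly when the converse of the $S_n$ theorem holds: every Poncelet numerical range of an $m\times m$ matrix comes from $S_n$ if and only if $n=2$, or $m\le3$, or $m\le5$ and $n$ is odd.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Poncelet's porism, which dates from 1813, says that two nested ellipses that carry one interscribed polygon carry a one parameter family of them. Since 1998 it has been known that linear algebra supplies many other curves with such a family (see the book \cite{DGSV}). This paper asks which curves it supplies.

Throughout, $\bbD$ is the open unit disk and $n\ge2$. A compact convex set $K\subset\bbD$ has the \emph{$(n+1)$--Poncelet property} if every point of $\partial\bbD$ is a vertex of a convex $(n+1)$--gon, inscribed in $\partial\bbD$, which contains $K$ and all of whose sides meet $K$. The \emph{numerical range} of a matrix is $N(A)=\{\jap{x,Ax}:\|x\|=1\}$. The class $S_n$ consists of the $n\times n$ contractions with no eigenvalue on $\partial\bbD$ and with $1-A^*A$ of rank one.

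Our starting point is due to Gau--Wu \cite{GW1998} and Mirman \cite{Mirman1998}. Mart\'{\i}nez--Finkelshtein, Simanek and Simon \cite[Theorems 1--5]{MSS} derived it from orthogonal polynomials, by identifying $S_n$ with the compressions of multiplication by $z$ to spaces of polynomials on the circle.

\begin{oldtheorem}\label{TA}
Any $a_1,\dots,a_n\in\bbD$ are the eigenvalues of some $A\in S_n$. For any such $A$, the set $N(A)$ has the $(n+1)$--Poncelet property, and the vertex sets of the polygons are the level sets on $\partial\bbD$ of
\[
 b(z)=z\prod_{j=1}^n\frac{z-a_j}{1-\bar a_jz}.
\]
Moreover, $\partial N(A)$ is a strictly convex analytic curve and $N(A)$ is the intersection of the polygons.
\end{oldtheorem}

We call these sets \emph{$S_n$ ranges}. Gau and Wu \cite[Theorem 4.4]{GW1998} proved a converse in which the size and the norm of the matrix are both prescribed.

\begin{oldtheorem}\label{TB}
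If $A$ is an $n\times n$ contraction and $N(A)\subset\bbD$ has the $(n+1)$--Poncelet property, then $A\in S_n$.
\end{oldtheorem}

They conjectured \cite[Conjecture 5.1]{GW1998} that every convex set with the Poncelet property is an $S_n$ range. Mirman \cite[Example 1]{Mirman2003} refuted this; see also \cite{GW2003}. The later positive results of Mirman--Shukla \cite{MS} and of Hunziker, Mart\'{\i}nez--Finkelshtein, Poe and Simanek \cite{HMPS} assume that the complete Poncelet curve, which includes the envelopes of all the diagonals, is algebraic of the least possible class.

We assume nothing about the norm, the defect or the diagonals. We find all Poncelet numerical ranges, show that they have the geometric properties in Theorem \ref{TA}, and determine for every $n$ the least size of a matrix whose numerical range is Poncelet without being an $S_n$ range. For triangles there is no such matrix. That statement is similar in spirit to the recent theorem of Jiang--Kim \cite{JK} that a numerical range of constant width is a disk.

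Section \ref{s2} collects background and Section \ref{s3} states the results. Section \ref{s4} proves regularity. Section \ref{s5} attaches a graph and a group to a Poncelet numerical range, and Section \ref{s6} contains the construction on Riemann surfaces. Sections \ref{s7} and \ref{s8} prove rigidity, and Section \ref{s9} shows that it is sharp. Section \ref{s10} lists what is left open.

\section{Chords, Borders and Schur Rings}\label{s2}

For $\zeta\in\bbD$, let $\phi_\zeta(z)=(\zeta-z)/(1-\bar\zeta z)$. If $z\in\partial\bbD$, then $\phi_\zeta(z)$ is the other end of the chord from $z$ through $\zeta$. We use one letter for an orientation preserving, fixed point free homeomorphism $t$ of $\partial\bbD$ and for its lift to $\bbR$ with $\theta<t(\theta)<\theta+2\pi$. Inequalities refer to lifts.

The \emph{Poncelet map} of a compact convex $K\subset\bbD$ is $\tau=\min_{\zeta\in K}\phi_\zeta$. It is a homeomorphism. The chords $[z,\tau z]$ are the supporting lines of $K$, oriented with $K$ on their left, so $\tau$ determines $K$. A chord $[z,w]$ meets $K$ if and only if $w$ lies on the closed counterclockwise arc from $\tau z$ to $\tau^{-1}z$. The $(n+1)$--Poncelet property says that
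\begin{equation}\label{2.1}
 \tau^{n+1}(\theta)=\theta+2\pi\qquad(\theta\in\bbR).
\end{equation}
A disk automorphism applied after a Blaschke product does not change its level sets. So Theorem \ref{TA} says that $K$ is an $S_n$ range if and only if the orbits of $\tau$ are the level sets of a Blaschke product of degree $n+1$.

Since $\tau$ is strictly increasing, we have the following, which will be used several times.

\begin{lemma}\label{L2.1}
Assume \eqref{2.1}. If $\theta_{j+1}\ge\tau(\theta_j)$ for $j=0,\dots,n$ and $\theta_{n+1}=\theta_0+2\pi$, then $\theta_{j+1}=\tau(\theta_j)$ for each $j$.
\end{lemma}

For a matrix $A$, put $A_\psi=\Rea(e^{-i\psi}A)$ and
\[
 P_A(z,w)=\det(z+w-A-zwA^*).
\]
This is Kippenhahn's polynomial \cite{Kipp} in terms of the endpoints of a chord. Indeed, if $z=e^{i(\psi-\delta)}$ and $w=e^{i(\psi+\delta)}$, then
\begin{equation}\label{2.2}
 z+w-A-zwA^*=2e^{i\psi}(\cos\delta-A_\psi).
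\end{equation}

\begin{lemma}\label{L2.2}
Let $N(A)\subset\bbD$ have Poncelet map $\tau$.

\textup{(a)} If $P_A(z,w)=0$, then $|z|$ and $|w|$ are both less than, both equal to, or both greater than $1$. In the second case $z\ne w$ and $[z,w]$ meets $N(A)$.

\textup{(b)} $P_A(z,\tau z)=0$ for all $z\in\partial\bbD$.
\end{lemma}

\begin{proof}
A unit null vector gives $z+w=\zeta+zw\bar\zeta$ with $\zeta\in N(A)$, that is, $w=\phi_\zeta(z)$. This proves (a). For (b), use \eqref{2.2} and the fact that the largest eigenvalue of $A_\psi$ is the support function of $N(A)$.
\end{proof}

A \emph{bordered surface} $R$ is a compact connected Riemann surface with nonempty boundary. A nonconstant holomorphic $f$ on $R$ is \emph{inner} if $|f|=1$ on $\partial R$. It extends meromorphically to the double of $R$. It maps each boundary circle onto $\partial\bbD$ as an orientation preserving covering, and $\deg f$ is the sum of the degrees of these coverings. A finite group of automorphisms of $R$ that preserves a boundary circle acts faithfully on it, and so is cyclic. We write $H^2(R)$ for the closure of the functions holomorphic on $R$ in $L^2$ of a smooth positive measure on $\partial R$. Its elements are holomorphic in the interior and are determined by their values there.

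Finally, we need two results on finite cyclic groups. If a group of permutations of a cyclic group $C$ contains the translations, the orbits of the stabilizer of $0$ are the \emph{basic sets} of a Schur ring over $C$ \cite[Theorem 24.1]{Wielandt}.

\begin{theorem}[Leung--Man \cite{LM1,LM2}]\label{T2.3}
For a Schur ring over a finite cyclic group $C$, one of the following holds.

\textup{(i)} The basic sets are $\{0\}$ and $C\setminus\{0\}$.

\textup{(ii)} They are the orbits of a group of automorphisms of $C$.

\textup{(iii)} $C=C_1\times C_2$ with nontrivial factors, and the basic sets are the products of those of Schur rings over $C_1$ and $C_2$.

\textup{(iv)} There are subgroups $0\ne C_1\subset C_2\ne C$ such that each basic set not contained in $C_2$ is a union of cosets of $C_1$.
\end{theorem}

An \emph{$r$--arc} in a graph is a walk $(v_0,\dots,v_r)$ with $v_{j+1}\ne v_{j-1}$. A \emph{circulant} is a Cayley graph of some $\bbZ_M$.

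\begin{theorem}[Alspach--Conder--Maru\v{s}i\v{c}--Xu \cite{ACMX}]\label{T2.4}
A connected circulant on $M\ge3$ vertices whose automorphism group is transitive on $2$--arcs is a cycle, the complete graph, $K_{M/2,M/2}$, or $K_{M/2,M/2}$ minus a perfect matching.
\end{theorem}

\section{Main Results}\label{s3}

Let $R$ be a bordered surface, $\sigma$ an automorphism of $R$ and $f$ an inner function. Suppose that $f$ is injective on a $\sigma$--invariant boundary circle $O$, and define $\tau$ by $\tau\circ f=f\circ\sigma$ on $O$. We call $(R,\sigma,f)$ a \emph{Poncelet surface of order $n+1$} if

(P1) $\tau$ obeys \eqref{2.1};

(P2) for each $p\in\partial R$, the point $f(\sigma p)$ lies on the closed counterclockwise arc from $\tau f(p)$ to $\tau^{-1}f(p)$.

\noindent Its \emph{compressed multiplication operator} is the compression of multiplication by $f+f\circ\sigma$ to $H^2(R)\ominus f\cdot(f\circ\sigma)H^2(R)$.

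Our first two theorems extend Theorem \ref{TA} to the largest possible family of numerical ranges.

\begin{maintheorem}\label{T1}
The compressed multiplication operator of a Poncelet surface of order $n+1$ acts on a space of dimension $2\deg f$. Its numerical range has the $(n+1)$--Poncelet property, with Poncelet map $\tau$. Conversely, every numerical range of a matrix that has the $(n+1)$--Poncelet property arises in this way.
\end{maintheorem}

\begin{maintheorem}\label{T2}
Let $A$ be any matrix for which $N(A)$ has the $(n+1)$--Poncelet property. Then $\tau$ is analytic, $\partial N(A)$ is a regular analytic curve of positive curvature, and $N(A)$ is the intersection of the polygons. Each polygon, with vertices $w_j$, $j\in\bbZ_{n+1}$, has weights $\mu_j>0$ such that the side $[w_j,w_{j+1}]$ touches $N(A)$ at the point $\zeta_j$ with $|\zeta_j-w_j|/|\zeta_j-w_{j+1}|=\mu_j/\mu_{j+1}$.
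\end{maintheorem}

The central result gives the exact range in which Theorem \ref{TA} has a converse.

\begin{maintheorem}\label{T3}
Fix $n\ge2$ and $m\ge1$. The following are equivalent.

\textup{(a)} Whenever $A$ is an $m\times m$ matrix and $N(A)$ has the $(n+1)$--Poncelet property, $N(A)$ is an $S_n$ range.

\textup{(b)} $n=2$, or $m\le3$, or $m\le5$ and $n$ is odd.
\end{maintheorem}

\begin{remarks}
1. For $n=2$, this says that a numerical range inscribed in a Poncelet family of triangles is an elliptical disk, whatever the size of the matrix.

2. The least size of an exception is $4$ for pentagons, heptagons and so on. It is $6$ for quadrilaterals, hexagons and so on. The case $m=n=4$ shows that the word ``contraction'' cannot be dropped from Theorem \ref{TB}, even if one only asks for equality of numerical ranges.
\end{remarks}

For larger matrices, exceptions can only occur if a Galois group is small. Since $\tau$ is analytic, $P_A$ has an irreducible factor $F$ with $F(z,\tau z)=0$ on $\partial\bbD$, unique up to a constant. We call $F$ \emph{symmetric} if $F(w,z)$ is a multiple of $F(z,w)$. Put $Q=F$ in that case and $Q=F(z,w)F(w,z)$ otherwise. The degree $d$ of $Q$ in $w$ is the \emph{class} of $\partial N(A)$. It depends only on $N(A)$. Because $P_A$ is symmetric, $Q$ divides $P_A$, so $d\le m$.

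\begin{maintheorem}\label{T4}
Let $N(A)$ have the $(n+1)$--Poncelet property and class $d\ge4$. If the Galois group of $Q$ over $\bbC(z)$ contains the alternating group $\Alt(d)$, then $N(A)$ is an $S_n$ range, and $d$ is $n$, $(n+1)/2$ or $(n-1)/2$.
\end{maintheorem}

The last theorem shows that Theorem \ref{T1} produces far more than $S_n$ does, even among contractions.

\begin{maintheorem}\label{T5}
For each $n\ge3$, there are numerical ranges of matrices with the $(n+1)$--Poncelet property and arbitrarily large class. Each is the numerical range of a matrix of norm less than $1$.
\end{maintheorem}

\section{Analyticity of the Poncelet Map}\label{s4}

\begin{proof}[Proof of Theorem \ref{T2}]
We may take $A$ of least size among the matrices with the given numerical range. By Rellich's theorem \cite[Section II.6]{Kato}, the eigenvalues $\lambda_k(\psi)$ of $A_\psi$ and unit eigenvectors $x_k(\psi)$ can be chosen real analytic on $\bbR$. We have
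\[
 \lambda_k+i\lambda_k'=e^{-i\psi}\jap{x_k,Ax_k}\in\bbD,
\]
so $\delta_k=\arccos\lambda_k$ obeys $|\delta_k'|<1$. Hence
\[
 t_k(\psi-\delta_k(\psi))=\psi+\delta_k(\psi)
\]
defines an analytic diffeomorphism $t_k$ of $\bbR$. By \eqref{2.2} and Lemma \ref{L2.2}, $\tau=\min_kt_k$.

By \eqref{2.1}, each $\theta$ solves one of the finitely many equations
\[
 t_{k_n}\circ\dots\circ t_{k_0}(\theta)=\theta+2\pi.
\]
One of these has uncountably many solutions, so it holds on all of $\bbR$. Lemma \ref{L2.1} then gives $t_{k_0}=\tau$. Thus $\tau$ is analytic, and so is the support function $h=\lambda_{k_0}$ of $N(A)$.

The boundary is traced by $\zeta(\psi)=e^{i\psi}(h+ih')$, and $\zeta'=ie^{i\psi}(h+h'')$. We must show that $h+h''>0$. Let $x=x_{k_0}$. Differentiating $(A_\psi-h)x=0$ twice and using $A_\psi''=-A_\psi$, we get
\[
 (A_\psi'-h')x=(h-A_\psi)x',\qquad h+h''=2\jap{x',(h-A_\psi)x'}\ge0.
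\]
If $h+h''$ vanishes at some $\psi$, then $(h-A_\psi)x'=0$ there. So $x$ is an eigenvector of both $A_\psi$ and $A_\psi'$, hence of $A$ and $A^*$, and $A=\zeta_0\oplus A_0$ with $\zeta_0\in\bbC$. The set $N(A)$ is not a point, because $n\ge2$. So the analytic function $h$ equals $\Rea(e^{-i\psi}\zeta_0)$ only on a discrete set, and it follows that $N(A_0)=N(A)$. This contradicts minimality.

Every supporting line is a side of one of the polygons, so their intersection is $N(A)$. Finally, let $w_j=e^{i\theta_j}$ with $\theta_j=\tau^j(\theta_0)$. We have $\phi_{\zeta_j}\ge\tau$ with equality at $\theta_j$, so
\[
 \tau'(\theta_j)=|\phi_{\zeta_j}'(w_j)|=\frac{1-|\zeta_j|^2}{|\zeta_j-w_j|^2}=\frac{|\zeta_j-w_{j+1}|}{|\zeta_j-w_j|}.
\]
Take $\mu_j=(\tau^j)'(\theta_0)$, which is periodic in $j$ by \eqref{2.1}.
\end{proof}

\section{The Graph of the Poncelet Correspondence}\label{s5}

In this section and in Sections \ref{s7} and \ref{s8}, $N(A)$ has the $(n+1)$--Poncelet property, and $F$, $Q$, $d$ are as in Section \ref{s3}. The graph we now define is a form of the generic graph of a correspondence, studied by Krishnamoorthy \cite{Kr}.

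Let $\calM$ be the field of functions meromorphic near $\partial\bbD$, and let $z_j=\tau^j\in\calM$ for $j\in\bbZ_{n+1}$. Then $z_0=z$ and $F(z_j,z_{j+1})=0$. Let $\Omega$ be the algebraic closure of $\bbC(z)$ inside an algebraic closure of $\calM$. For $x,y\in\Omega\setminus\bbC$, draw an arrow $x\to y$ if $F(x,y)=0$. Let $\Gamma$ be the connected component of $z_0$. It contains the cycle $z_0\to z_1\to\dots\to z_n\to z_0$. Let $L=\bbC(\Gamma)$, and let $G$ be the group of automorphisms of $L$ over $\bbC$ that preserve $\Gamma$. It acts faithfully on $\Gamma$.

Isomorphisms between nonconstant subfields of $\Omega$ over $\bbC$ extend to $\Omega$, and automorphisms of $\Omega$ preserve arrows. This gives three facts.

(G1) $G$ is transitive on the vertices and on the arrows, since $F$ is irreducible.

(G2) For a finite nonempty set $V$ of vertices, $L/\bbC(V)$ is Galois, and its group is the pointwise stabilizer $G_V$. In particular, $G_V$ has finite index in $G_x$ for $x\in V$.

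(G3) Composition with $\tau$ extends to an element $\sigma\in G$ with $\sigma z_j=z_{j+1}$.

By (G3), $\bbC(z_0,\dots,z_n)$ has the same degree over $\bbC(z_0)$ as over $\bbC(z_1)$. So $F$ has the same degree $e$ in both variables, and each vertex has $e$ incoming and $e$ outgoing arrows. If $F$ is symmetric, every arrow is reversible and $d=e$. Otherwise none is, and $d=2e$. Either way each vertex has $d$ neighbors, and $d\ge2$. If $d=2$, then $\Gamma$ is the cycle.

\begin{lemma}\label{L5.1}
Let $V$ be a finite set of vertices containing $z_0$, and let $Z$ be the compact Riemann surface of $\bbC(V)$. Then $Z_+=\{|z_0|\le1\}$ is a bordered surface whose double is $Z$, and each $x\in V$ is inner on $Z_+$.
\end{lemma}

\begin{proof}
Pass to a finite extension containing paths from $z_0$ to the members of $V$, and apply Lemma \ref{L2.2}(a) along them. At all but finitely many points of $Z$, each $x\in V$ lies inside, on or outside $\partial\bbD$ according as $z_0$ does. By the open mapping theorem this holds at every point.

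The image of $Z$ in $(\mathbb P^1)^V$ is an irreducible curve with infinitely many points in the torus. It is therefore invariant under reflection of all coordinates in $\partial\bbD$. This gives an anticonformal involution $J$ of $Z$ with $x\circ J=1/\bar x$. The map from $Z$ to its image is injective off a finite set, and $\{|z_0|=1\}$ has no isolated points, so this set is exactly the fixed set of $J$. The fixed set of an anticonformal involution consists of disjoint analytic circles, and its complement has at most two components. These must be $\{|z_0|<1\}$ and $\{|z_0|>1\}$, which $J$ interchanges.
\end{proof}

We write $X$ for the surface of $\bbC(z_0,z_1)$ and $Y$ for that of $\bbC(z_0,\dots,z_n)$. The loop $\theta\mapsto(z_j(e^{i\theta}))_j$ lifts to a boundary circle of each of $X_+$ and $Y_+$. We call both circles $O$. On them $z_0$ is injective and $z_1=\tau\circ z_0$.

\begin{proposition}\label{P5.2}
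If $n=2$, then $d=2$.
\end{proposition}

\begin{proof}
Let $p\in\partial Y_+$. By Lemma \ref{L2.2}(a), the points $z_0(p)$, $z_1(p)$, $z_2(p)$ are distinct and all three sides of their triangle meet $N(A)$. List them counterclockwise and apply Lemma \ref{L2.1}. They form an orbit of $\tau$, so $z_1(p)=\tau^{\pm1}z_0(p)$.

For all but finitely many $z\in\partial\bbD$, the polynomial $F(z,\cdot)$ has $e$ distinct roots, each of the form $z_1(p)$ with $z_0(p)=z$. Hence $e\le2$. If $e=2$, then $F$ also vanishes on the graph of $\tau^{-1}$, so it is symmetric. In both cases $d=2$.
\end{proof}

\section{Compressed Multiplication on a Bordered Surface}\label{s6}

The next proposition is a version, with multiplicities, of the determinantal representation of Pal--Shalit \cite{PS}, which builds on Agler--McCarthy \cite{AM}. The idea of the proof is theirs.

\begin{proposition}\label{P6.1}
Let $f,g$ be inner on a bordered surface $R$. Let $A$ be the compression of multiplication by $f+g$ to $\calK=H^2(R)\ominus fgH^2(R)$. Then $\dim\calK=\deg f+\deg g$, and for $|c|\le1$,
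\begin{equation}\label{6.1}
 \det(t-A-cA^*)=\prod_{f(p)g(p)=c}\bigl(t-f(p)-g(p)\bigr),
\end{equation}
with the points $p\in R$ counted with multiplicity.
\end{proposition}

\begin{proof}
Let $W$ and $V$ be multiplication by $f+g$ and $fg$ on $H^2=H^2(R)$. Then $V$ is an isometry and $\calK=\ker V^*$. Since $(\bar f+\bar g)fg=f+g$ on $\partial R$, we have $W^*V=W$, that is, $V^*W=W^*$. Also $W^*$ commutes with $V^*$, so it preserves $\calK$. For $u\in\calK$, it follows that
\begin{equation}\label{6.2}
 Wu=Au+VV^*Wu=Au+VA^*u.
\end{equation}

A function in $\bigcap_kV^kH^2$ has a zero of infinite order, so $V$ is a shift. Thus $H^2$ is the direct sum of $\calK$ and $(V-c)H^2$ when $|c|<1$. By \eqref{6.2}, $W$ acts on $H^2/(V-c)H^2\cong\calK$ as $A+cA^*$.

Suppose $c$ is not a critical value of $fg$. Since $fg-c$ has no zero on $\partial R$, the space $(V-c)H^2$ consists of the functions that vanish on the fiber $\{fg=c\}$. So evaluation on the fiber identifies the quotient with $\bbC^{\deg fg}$ and diagonalizes $W$. This proves \eqref{6.1} for such $c$, and continuity gives the rest.
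\end{proof}

\begin{corollary}\label{C6.2}
In Proposition \ref{P6.1}, let $\tau$ be a circle homeomorphism obeying \eqref{2.1}. Suppose that each pair $(z,\tau z)$ equals $(f(p),g(p))$ for some $p\in\partial R$. Suppose also that for all $p\in\partial R$, the point $g(p)$ lies on the closed counterclockwise arc from $\tau f(p)$ to $\tau^{-1}f(p)$. Then $N(A)\subset\bbD$, and its Poncelet map is $\tau$.
\end{corollary}

\begin{proof}
By \eqref{6.1}, the eigenvalues of $A_\psi$ are the numbers $\Rea(e^{-i\psi}f(p))$ with $f(p)g(p)=e^{2i\psi}$. They lie in $(-1,1)$ because $f(p)\ne g(p)$. So $N(A)\subset\bbD$.

By Lemma \ref{L2.2}, the Poncelet map of $N(A)$ sends $z$ to the first root of $P_A(z,\cdot)$ counterclockwise from $z$. By \eqref{6.1}, the roots are the $w$ with $\{z,w\}=\{f(p),g(p)\}$ for some $p\in\partial R$. The arc condition is symmetric in $f(p)$ and $g(p)$, so the first root is $\tau z$.
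\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For the direct part, take $g=f\circ\sigma$ above. For the converse, take $R=Y_+$ and $f=z_0$. By (G3), $Y$ has an automorphism $\sigma$ with $z_j\circ\sigma=z_{j+1}$. It preserves $O$ and, by Lemma \ref{L5.1}, $Y_+$. Condition (P1) is the Poncelet property, and (P2) is Lemma \ref{L2.2}(a). The two numerical ranges have the same Poncelet map, so they coincide.
\end{proof}

\section{Finiteness of the Group}\label{s7}

When $F$ is symmetric, let $\Lambda$ be the permutation group that $G_{z_0}$ induces on the neighbors of $z_0$. By (G2), it is the Galois group of $Q$, and it is transitive.

\begin{theorem}\label{T7.1}
If $d\le5$, or if $F$ is symmetric and $\Lambda\supset\Alt(d)$, then $G$ is finite.
\end{theorem}

If $d=2$, then $\Gamma$ is a finite cycle. So we assume $d\ge3$, and hence $e\ge2$. We first reduce the theorem to a statement about stabilizers.

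\begin{lemma}\label{L7.2}
If $G_{z_0}$ is finite, so is $G$.
\end{lemma}

\begin{proof}
By (G2), $L$ is the function field of a compact surface $Z$. The group $G$ acts faithfully on $Z$ and, by Lemma \ref{L5.1}, preserves $Z_+$. Suppose $G$ is infinite. Then $Z$ has genus at most one, so $Z_+$ is a disk or an annulus.

On $X_+=Z_+/G_{z_0,z_1}$, the function $z_0$ has degree $e\ge2$ and is injective on $O$. So $X_+$ has a second boundary circle. Hence $Z_+$ is an annulus, and $G_{z_0,z_1}$ preserves both of its boundary circles and consists of rotations. Any group of rotations is normal in the automorphism group of the annulus. By (G1), $G_{z_0,z_1}$ fixes every arrow and is trivial. Thus $Z=X$ and $|G_{z_0}|=e$.

Since $z_0$ is injective on $O$, the group $G_{z_0}$ contains no nontrivial rotation. So $e=2$ and $G_{z_0}=\{1,\iota\}$, where $\iota$ interchanges the boundary circles. Write $z_1=z_0\circ g$ with $g\in G$. Replacing $g$ by $\iota\circ g$ if needed, we may assume that $g$ interchanges the circles. Then $g$ is an involution, so it swaps $z_0$ and $z_1$. Hence $F$ is symmetric and $d=2$, a contradiction.
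\end{proof}

The next argument is of a type that goes back to Tutte \cite{Tutte}. Krishnamoorthy \cite{Kr} applied Tutte's theory to symmetric correspondences of bidegree $(3,3)$.

\begin{lemma}\label{L7.3}
If $F$ is symmetric, $d\ge4$ and $\Lambda\supset\Alt(d)$, then $G_{z_0}$ is finite.
\end{lemma}

\begin{proof}
The group $G$ is transitive on $2$--arcs. It is not transitive on $(n+1)$--arcs, since some are closed and some are not. Let $r\ge2$ be the largest integer for which it is transitive on $r$--arcs. Take an $r$--arc $(v_0,\dots,v_r)$, and let $\Delta$ be the set of neighbors of $v_r$ other than $v_{r-1}$. Then $G_{v_1,\dots,v_r}$ is transitive on $\Delta$ and $G_{v_0,\dots,v_r}$ is not.

For an arc $\pi$, let $E(\pi)$ be the subgroup fixing its vertices and all their neighbors. The group $E=E(v_1,\dots,v_{r-1})$ lies in $G_{v_0,\dots,v_r}$, so it is intransitive on $\Delta$. We claim that it acts trivially on $\Delta$.

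Suppose $d\ne5$. The chain
\[
 E\trianglelefteq E(v_2,\dots,v_{r-1})\trianglelefteq\dots\trianglelefteq E(v_{r-1})\trianglelefteq G_{v_{r-1},v_r}
\]
shows that $E$ acts on $\Delta$ as a subnormal subgroup of $\Alt(d-1)$ or $\Sym(d-1)$. For $d-1\ne4$, all nontrivial subnormal subgroups are transitive, which proves the claim.

Suppose $d=5$. Then $G_{v_1,\dots,v_r}$ has index $4^{r-2}$ in $G_{v_{r-1},v_r}$. So the transitive group that it induces on $\Delta$ has order divisible by $3$. That group contains $\Alt(4)$ and is primitive. Since $E\trianglelefteq G_{v_1,\dots,v_r}$ is intransitive, the claim again follows.

Thus $E(v_1,\dots,v_{r-1})\subset E(v_2,\dots,v_r)$ for every arc $(v_1,\dots,v_r)$, and reversing the arc gives equality. So $E(\pi)$ is unchanged when an $(r-2)$--arc $\pi$ slides one step forward or backward. The vertices that lie on arcs reached by sliding form a set closed under adjacency: slide until a given vertex is last, and then step to any new neighbor. Hence $E$ fixes all of $\Gamma$ and is trivial. Now use (G2).
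\end{proof}

\begin{proof}[Proof of Theorem \ref{T7.1}]
By the two lemmas, it remains to show that $G_{z_0}$ is finite when $3\le d\le5$ and Lemma \ref{L7.3} does not apply.

Let $T$ be the pointwise stabilizer of the cycle. It is normalized by $\sigma$. Let $s$ be the least integer with $G_{z_0,\dots,z_s}=T$. Since $e\ge2$, we have $s\ge1$. By (G3), $T$ is the stabilizer of any $s+1$ consecutive vertices of the cycle. Put
\[
 T^+=G_{z_0,\dots,z_{s-1}},\qquad T^-=G_{z_{1-s},\dots,z_0}.
\]
Both groups strictly contain $T$. Therefore $T^+$ moves $z_{-1}$ and $T^-$ moves $z_1$. Consider two conditions:

(i) $T$ is normal in $T^+$;

(ii) the orbits of $z_1$ and $z_{-1}$ under $\jap{T^+,T^-}$ cover the neighbors of $z_0$.

\noindent Suppose both hold. The group $G^*=\jap{\sigma,T^+}$ contains $T^-$ and normalizes $T$, so $T$ fixes the orbit $G^*z_0$ pointwise. By (ii), this orbit is closed under adjacency and so is all of $\Gamma$. Then $T$ is trivial and $G_{z_0}$ is finite.

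\emph{Case 1: $F$ is not symmetric.} Then $e=2$, and $T$ has index two in $T^+$. The orbit of $z_1$ contains both outgoing neighbors of $z_0$, and that of $z_{-1}$ contains both incoming ones. So (i) and (ii) hold.

From now on $F$ is symmetric. By the list of transitive groups of degree at most five, $\Lambda$ is regular, or a nonregular group of affine maps of $\bbZ_3$ or $\bbZ_5$, or the symmetry group of a square.

\emph{Case 2: $\Lambda$ is regular.} Then $G_{z_0,z_1}$ fixes $z_{-1}$ and, by iteration, the whole cycle. So $s=1$, $T^+=G_{z_0}$, and $T$ is the kernel of $G_{z_0}\to\Lambda$. Both conditions hold.

\emph{Case 3: $\Lambda$ is not regular and $s\ge2$.} Then $T^+$ fixes $z_1$ and moves $z_{-1}$, while $T^-$ fixes $z_{-1}$ and moves $z_1$. If $\Lambda$ is the group of the square, $z_1$ and $z_{-1}$ must be adjacent corners. So in every case only the identity of $\Lambda$ fixes both. Conjugating by $\sigma^{s-1}$, we see that $T$ is the kernel of the action of $T^+$ on the neighbors of $z_{s-1}$. This gives (i).

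In the affine case, the commutator of two nontrivial maps with different fixed points is a nontrivial translation. For the square, each of $z_{\pm1}$ is carried to its opposite corner. This gives (ii).

\emph{Case 4: $\Lambda$ is not regular and $s=1$.} We show that this cannot happen. The stabilizer of a point in $\Lambda$ fixes a second point. So $\Lambda$ is the group of the square, $e=4$, and $z_2$ is opposite to $z_0$ among the neighbors of $z_1$.

By (G2), $X=Y$, so $\sigma$ acts on $X_+$ with order $n+1$. It has the form $\sigma(x,y)=(y,R(x,y))$, where the rational function $R$ gives the neighbor of $y$ opposite to $x$. Let $\kappa(x,y)=(y,x)$. Then $\kappa\sigma(x,y)=(R(x,y),y)$ is an involution, so $\sigma$ and $\kappa$ generate a dihedral group $D$ of order $2(n+1)$.

The circles $O$ and $\kappa O$ are distinct and $\sigma$--invariant, and $z_0$ has degree one on each. Since $\deg z_0=4$, there are one or two further boundary circles, which $D$ permutes. The stabilizer of a circle is cyclic and $D$ is not. So there are exactly two, $O_1$ and $\kappa O_1$. The stabilizer of each is $\jap\sigma$, the only cyclic subgroup of index two, and $z_0$ has degree one on each.

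Thus $X_+/\jap\sigma$ has four boundary circles, and its Euler characteristic is at most $-2$. A curve of bidegree $(4,4)$ has genus at most $9$. By the Riemann--Hurwitz formula,
\[
 -8\le\chi(X_+)\le-2(n+1),
\]
so $n+1$ is $3$ or $4$.

Through $z_0$, the action of $\sigma$ on $O_1$ becomes a circle homeomorphism $t$ of order $n+1$ with $F(z,tz)=0$. On $\kappa O_1$ it becomes $t^{-1}$. Since $n+1\le4$, one of these two, say $t$, obeys \eqref{2.1}. But $t\ge\tau$ by Lemma \ref{L2.2}(a), so $t=\tau$ by Lemma \ref{L2.1}. Then $O_1$ and $O$ have the same image under $(z_0,z_1)$. This is impossible, since that map is injective off a finite set.
\end{proof}

\section{From Finite Groups to $S_n$}\label{s8}

\begin{proposition}\label{P8.1}
Suppose $G$ is finite, and let $M$ be the number of vertices. One can identify the vertices with $\bbZ_M$ so that $G$ contains the translations and the arrows are $j\to j+a$ with $a\in S$. Here $S$ is an orbit of the stabilizer of $0$ that generates $\bbZ_M$. Moreover, $M=k(n+1)$ for some $k\in S$. If $1\in S$, then $k=1$. If $k=1$, then $N(A)$ is an $S_n$ range.
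\end{proposition}

\begin{proof}
Let $Z$ be the surface of $L$. The product of all the vertices is $G$--invariant, so it equals $b(z_0)$ for a rational function $b$. The vertices are inner on $Z_+$ and all have the same degree, by (G1). Hence $b$ is a Blaschke product of degree $M$.

By invariance, $b(x)=b(z_0)$ for every vertex $x$, so the vertices are the $M$ roots of this equation. Let $\rho$ be the analytic diffeomorphism of $\partial\bbD$ that takes each point to the next one counterclockwise with the same value of $b$. The roots are the functions $\rho^j\in\calM$, $j\in\bbZ_M$. Composition with $\rho$ lies in $G$ and acts as $j\mapsto j+1$. The statements about $S$ follow from (G1) and connectedness.

Now $\tau=\rho^k$ for some $k\in S$ with $0<k<M$, and \eqref{2.1} gives $M=k(n+1)$. If $1\in S$, then $\rho\ge\tau$ by Lemma \ref{L2.2}(a), so $k=1$. If $k=1$, then $b$ has degree $n+1$ and its level sets are the orbits of $\tau$.
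\end{proof}

\begin{lemma}\label{L8.2}
Let $S$ be a basic set that generates the nontrivial cyclic group $C$. Then one of the following holds.

\textup{(a)} Every element of $S$ generates $C$.

\textup{(b)} $S$ is a union of cosets of a nontrivial subgroup.

\textup{(c)} $C=C'\times\bbZ_q$ and $S=S'\times(\bbZ_q\setminus\{0\})$, with $q$ composite.
\end{lemma}

\begin{proof}
Use Theorem \ref{T2.3} and induction on $|C|$. Case (i) there gives (a) or (c), case (ii) gives (a), and case (iv) gives (b). In case (iii), $S=S_1\times S_2$, where $S_i$ generates $C_i$ and the orders are coprime. If both factors obey (a), so does $S$. If one obeys (b) or (c), so does $S$.
\end{proof}

\begin{theorem}\label{T8.3}
If $d\le5$ and $N(A)$ is not an $S_n$ range, then $d=4$ and $n$ is even.
\end{theorem}

\begin{proof}
By Theorem \ref{T7.1} and Proposition \ref{P8.1}, we have $k>1$ and $1\notin S$. Note that $|S|=e$ and $0\notin S$, and that $S=-S$ if $F$ is symmetric. If $F$ is not symmetric, then $e\le2$. We apply Lemma \ref{L8.2}.

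Case (a) is impossible, since $k>1$ divides $M$.

In case (c), $3\le(q-1)|S'|\le5$. So $F$ is symmetric, $q$ is $4$ or $6$, and $S'$ is a single element equal to its own negative. It generates $C'$, so $|C'|\le2$. As $|C'|$ is prime to $q$, the group $C'$ is trivial. Then $1\in S$, a contradiction.

In case (b), let $C_1$ be the subgroup. If $S=-S$ is a single coset, then $C_1$ has index two, because $S$ generates $\bbZ_M$. So $1\in S$, which is excluded. Two possibilities remain, both with $|C_1|=2$ and $d=4$. Either $F$ is not symmetric and $S$ is one coset, or $F$ is symmetric and $S$ consists of two cosets. Those two are negatives of each other, since $\bbZ_M/C_1$ has at most one element of order two. In both cases $S\subset\pm k+\{0,M/2\}$, so $k$ is prime to $M/2$. As $k$ divides $M$, we get $k=2$, and $n+1=M/2$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, \textup{(b)}$\Rightarrow$\textup{(a)}]
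If $n=2$, then $d=2$ by Proposition \ref{P5.2}. Otherwise use $d\le m$. In each case Theorem \ref{T8.3} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The Galois group is transitive, so $F$ is symmetric. By Theorem \ref{T7.1} and Proposition \ref{P8.1}, $\Gamma$ is a circulant, and $G$ is transitive on its $2$--arcs. It is not a cycle, so Theorem \ref{T2.4} leaves three graphs.

For the complete graph, $1\in S$. A connected bipartite circulant is split by parity. So in the other two cases $S$ contains all the odd residues with at most one exception. An exception must equal its own negative, so it is $M/2\ne1$. Thus $1\in S$ in all cases. Hence $N(A)$ is an $S_n$ range, $M=n+1$, and $d$ is $M-1$, $M/2$ or $M/2-1$.
\end{proof}

\section{Poncelet Numerical Ranges Outside $S_n$}\label{s9}

Let $\omega=e^{2\pi i/(n+1)}$. We claim no priority for the curve in the first example, which may be a variant of Mirman's counterexample. Its role here is to attain the bound in Theorem \ref{T8.3}.

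\begin{proposition}\label{P9.1}
For even $n\ge4$, there is a $4\times4$ matrix whose numerical range has the $(n+1)$--Poncelet property and is not an $S_n$ range.
\end{proposition}

\begin{proof}
Let $\gamma$ be an automorphism of $\bbD$ that is conjugate to, and close to, the rotation $z\mapsto\omega^2z$, with $\gamma(0)\ne0$. Let
\[
 R=\{(z,w)\in\overline\bbD^{\,2}:w^2=\gamma(z^2)\}.
\]
This is a double cover of the disk branched at two points, so it is connected. The functions $z$ and $w$ are inner of degree two.

On $\partial R$ we have $w=\pm\tau z$, where $\tau$ is a homeomorphism close to $z\mapsto\omega z$. Since $(\tau^{n+1}z)^2=z^2$, closeness forces \eqref{2.1}. Since $n+1>4$, the point $-\omega$ is interior to the counterclockwise arc from $\omega$ to $\bar\omega$. So Corollary \ref{C6.2} gives a $4\times4$ matrix with Poncelet map $\tau$.

Suppose $b\circ\tau=b$ for a Blaschke product $b$. Then $b(w)=b(z)$ on one boundary circle, and hence on all of $R$. Thus $b(-w)=b(w)$, and $b$ cannot have the odd degree $n+1$.
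\end{proof}

\begin{proposition}\label{P9.2}
Let $k\ge2$ with $k\not\equiv0,\pm1\pmod{n+1}$. There is a matrix of size $2k+2$ whose numerical range has the $(n+1)$--Poncelet property, has class at least $k+1$, and is not an $S_n$ range.
\end{proposition}

\begin{proof}
For small $r>0$, let $R=\{r\le|u|\le1\}$, $\sigma u=\omega u$ and $q=r^{2k+2}$. Put
\[
 \Theta(x)=\prod_{j\ge0}(1-q^jx)(1-q^{j+1}/x),\qquad
 f(u)=u\,\frac{\Theta(r^ku^{-k-1})}{\Theta(r^ku^{k+1})}.
\]
The zeros of $\Theta$ are the integer powers of $q$, and $\Theta(x/q)=-(x/q)\Theta(x)$. So $f$ is holomorphic on $R$, and its zeros there are the $k+1$ solutions of $u^{k+1}=r^k$.

On $|u|=1$, the numerator and denominator are complex conjugates. On $|u|=r$, put $x=r^ku^{k+1}$. The conjugate of the numerator is then $\Theta(x/q)$, and $|x/q|=1/r$. Thus $f$ is inner, of degree $k+1$. As $r\to0$, the product gives, uniformly,
\[
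 f(u)=u\,(1+O(r))\ \text{ on }|u|=1,\qquad f(u)=-(r/u)^k(1+O(r))\ \text{ on }|u|=r.
\]
So $f$ is injective on the outer circle, (P1) holds, and $\tau$ is close to $z\mapsto\omega z$. On the inner circle, $f(\sigma u)/f(u)$ is close to $\omega^{-k}$, which is interior to the counterclockwise arc from $\omega$ to $\bar\omega$. So (P2) holds, and Theorem \ref{T1} provides the matrix.

In the function field of the double of $R$, the characteristic polynomial of $f\circ\sigma$ over $\bbC(f)$ is a power of its minimal polynomial. For $z\in\partial\bbD$, its roots are the values of $f\circ\sigma$ on $f^{-1}(z)$, and $\tau z$ occurs among them exactly once. So the power is one. Hence $F$ has degree $k+1$ in $w$, and the $k+1$ values are distinct for all but finitely many $z$.

Suppose the orbits of $\tau$ were the level sets of a Blaschke product $b$. Then $b\circ f\circ\sigma=b\circ f$ on the outer circle, and hence on $R$. On the inner circle, $f(\sigma u)$ would lie in the $\tau$--orbit of $f(u)$. By continuity, $f\circ\sigma=\tau^j\circ f$ there for a fixed $j$. The $k\ge2$ values coming from the inner circle would then coincide for every $z$, a contradiction.
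\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, \textup{(a)}$\Rightarrow$\textup{(b)}]
If (b) fails, then either $n\ge4$ is even and $m\ge4$, or $n\ge3$ is odd and $m\ge6$. Use Proposition \ref{P9.1} in the first case, and Proposition \ref{P9.2} with $k=2$ in the second. To reach size $m$, take the direct sum with a scalar matrix whose eigenvalue lies in the numerical range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Proposition \ref{P9.2} gives the first statement. For the second, let $N(A)\subset\bbD$, and let
\[
 A^{(\ell)}=\frac1\ell\sum_{j=1}^\ell1\otimes\dots\otimes A\otimes\dots\otimes1,
\]
with $\ell$ factors and $A$ in the $j$th place. The extreme eigenvalues of $A^{(\ell)}_\psi$ are those of $A_\psi$, so $N(A^{(\ell)})=N(A)$. The commutator of $A^{(\ell)}$ with its adjoint has norm at most $2\|A\|^2/\ell$. So $(A^{(\ell)})$ defines a normal element $a$ of the $C^*$--algebra of bounded sequences modulo null sequences. Therefore
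\[
 \limsup_{\ell\to\infty}\|A^{(\ell)}\|=\|a\|=\max_\psi\|\Rea(e^{-i\psi}a)\|=\max_\psi\|A_\psi\|<1.\qedhere
\]
\end{proof}

\section{What Remains}\label{s10}

Theorem \ref{T3} settles the converse of Theorem \ref{TA} for all pairs $(m,n)$. Together with Theorem \ref{T5}, it also settles the converse for contractions of unrestricted size, which holds only for $n=2$. Two finer questions are not answered here.

First, we do not know the least size of a \emph{contraction} whose numerical range is Poncelet without being an $S_n$ range. The tensor construction above gives sizes that are presumably far too large.

Second, the exceptions have no class below $4$ and none equal to $5$, and we do not know whether an exception can have odd class. Theorem \ref{T4} rules this out only when the Galois group contains the alternating group.

\end{document}
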